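\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CH}{\mathsf{CH}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\WCG}{\mathsf{WCG}}
\newcommand{\AM}{\mathsf{AM}}
\newcommand{\Meas}{\mathsf{Measuring}}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\dom}{dom}

\title{Measuring, copying and the size of $2^{\aleph_1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Asper\'o and Mota state that $\Meas$ can be forced together with $\CH$ and $2^{\aleph_1}=\kappa$, by a proper $\aleph_2$-Knaster poset, whenever $\CH$ holds and $\kappa=2^{<\kappa}\geq\omega_2$ is regular. We show that this statement implies its own extension to every $\kappa$ with $\kappa^{\aleph_1}=\kappa$, which is the largest possible range. We also show that its published proof is incorrect, so the extension is conditional. Unconditionally, for the same range of $\kappa$ and without adding reals, we force $\Meas$ for all closed subsets of ordinals $\delta$ whose boundary has order type less than $\delta$.
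\end{abstract}

\maketitle

\section{Introduction}

The usual way to combine a consequence of a forcing axiom with the Continuum Hypothesis is to iterate proper posets and to check that no reals appear at limit stages. The main tools for doing so are Shelah's iteration theorems \cite{PIF}. Their scope is limited, as shown in \cite{ALM} and \cite{Moore2}, and the following principle of Moore (see \cite{EMM}) has served as a test for new methods.

Given a limit ordinal $\delta$ and $X\subseteq\delta$, we say that a set of ordinals $x$ \emph{measures $X$ at $\delta$} if for some $\eta<\delta$ the set $(x\cap\delta)\setminus\eta$ is either contained in $X$ or disjoint from $X$.

\begin{definition}
$\Meas$ says that whenever $C_\delta$ is a closed subset of $\delta$ for each $\delta\in\Lim(\omega_1)$, there is a club $D\subseteq\omega_1$ which measures $C_\delta$ at $\delta$ for every limit ordinal $\delta\in D$.
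\end{definition}

The main theorem of Asper\'o and Mota's paper \cite{AM} is the following statement, which we call $\AM$.

\begin{quote}
If $\CH$ holds and $\kappa\geq\omega_2$ is regular with $2^{<\kappa}=\kappa$, then some proper $\aleph_2$-Knaster poset $\mathcal P\subseteq H(\kappa)$ forces $\Meas$, $\CH$ and $2^{\aleph_1}=\kappa$.
\end{quote}

Our first theorem replaces the hypotheses on $\kappa$ by necessary and sufficient ones. In particular it allows $\kappa$ to be singular, and it puts no constraint on $2^\mu$ for $\aleph_1<\mu<\kappa$.

\begin{theorem}\label{range}
Suppose $\AM$ holds in every forcing extension of $V$. Then the following are equivalent for every infinite cardinal $\kappa$.
\begin{enumerate}
\item $\CH$ holds and $\kappa^{\aleph_1}=\kappa$.
\item Some proper $\aleph_2$-Knaster poset of size at most $\kappa$ forces $\Meas$, $\CH$ and $2^{\aleph_1}=\kappa$.
\end{enumerate}
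\end{theorem}

The hypothesis of Theorem \ref{range} is automatic if $\AM$ is a theorem of $\ZFC$. However, the proof of $\AM$ in \cite{AM} is not correct. Recall that $\lnot\WCG$ says that for every ladder system $(L_\delta:\delta\in\Lim(\omega_1))$ some club has finite intersection with each $L_\delta$. It is a consequence of $\Meas$.

\begin{theorem}\label{gap}
$(\CH)$ Let $\mathcal P_\kappa$ be the poset constructed in \cite{AM}. If $\mathcal P_\kappa$ has properties \textup{(A)--(C)} of Section \ref{sec-gap}, all of which are asserted in \cite{AM}, then it does not force $\lnot\WCG$. In particular, it does not force $\Meas$.
\end{theorem}

Theorem \ref{gap} refutes the argument for $\AM$, not the statement. We therefore also prove a version which assumes nothing beyond $\ZFC$. Call a closed set $X\subseteq\delta$ \emph{tame} if its boundary $\partial X$, in the order topology of $\delta$, has order type less than $\delta$. Clopen sets are tame, and so are closed sets of order type less than $\delta$.

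\begin{theorem}\label{uncond}
$(\CH)$ Suppose $\kappa$ is infinite and $\kappa^{\aleph_1}=\kappa$. There are proper $\aleph_2$-Knaster posets $\mathcal P^{\rm t}$ and $\mathcal P^{\rm c}$, both forcing $2^{\aleph_1}=\kappa$, with the following properties.
\begin{enumerate}
\item $\mathcal P^{\rm t}$ adds no reals and forces $\Meas$ for all sequences of tame sets.
\item $\mathcal P^{\rm c}$ forces $\Meas$ and $2^{\aleph_0}\leq\aleph_2$.
\end{enumerate}
\end{theorem}

These results fall short of the statement one would want, namely Theorem \ref{uncond}(1) for arbitrary closed sets. We have neither proved nor refuted it. Part (1) goes beyond $\AM$ in the range of $\kappa$ and in adding no reals, but it measures fewer sets. Part (2) measures all closed sets, but it keeps only $2^{\aleph_0}<2^{\aleph_1}$, when $\kappa>\aleph_2$. Golshani and Shelah \cite{GS} have announced that $\Meas$ can be forced without adding reals. We have not verified their argument and make no use of it.

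Theorem \ref{range} is proved by a standard reflection argument. Theorem \ref{uncond} is an application of two theorems of Shelah to a variant of the usual poset for $\Meas$ (see \cite{EMM}), and its density argument is Moore's \cite{MRP}. The consistency of $\lnot\WCG$ with $\CH$ is due to Shelah \cite{PIF}, and the clopen case of part (1) is close to the use of his theorem in \cite{ALM}.

\subsection{An observation on an extension of $\Meas$}

One might try to force $\Meas$ by deciding in advance, for each closed set, which of the two alternatives the clubs are to satisfy. This cannot be done, regardless of $\CH$.

\begin{fact}
There is no sequence $(U_\delta:\delta\in\Lim(\omega_1))$, with each $U_\delta$ a family of closed subsets of $\delta$, having the following property. For every sequence of closed sets $C_\delta\subseteq\delta$ there is a club $D$ such that, at each limit point $\delta$ of $D$, a tail of $D\cap\delta$ is contained in $C_\delta$ if $C_\delta\in U_\delta$, and is disjoint from $C_\delta$ otherwise.
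\end{fact}

\begin{proof}
Suppose there is such a sequence. For $X\subseteq\omega_1$, let $X'$ be the set of limit ordinals $\gamma$ such that $X$ contains a tail of some member of $U_\gamma$ that is cofinal in $\gamma$. Let $E$ be a club and take $D$ for the sequence $C_\delta=E\cap\delta$. The second alternative fails at all limit points of $D\cap E$, so $E'$ contains a club.

Let $S$ be the set of $\delta$ for which there is a cofinal $B_\delta\in U_\delta$ with $B_\delta'\cap\delta$ bounded in $\delta$. If $E$ is a club, then $\min(E')\in S\cap E$. Hence $S$ is stationary. Take $D$ for a sequence with $C_\delta=B_\delta$ for $\delta\in S$, and let $\delta\in S$ be a limit point of $D'$. A tail of $D\cap\delta$ is contained in $B_\delta$. So a tail of $D'\cap\delta$ is contained in $B'_\delta$, which is a contradiction.
\end{proof}

Section \ref{sec-con} defines the posets of Theorem \ref{uncond}, and Section \ref{sec-proof} proves that they work. Theorems \ref{range} and \ref{gap} are proved in Sections \ref{sec-range} and \ref{sec-gap}, which can be read independently. For a countable model $N$ we write $\delta_N=N\cap\omega_1$.

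\section{The main construction}\label{sec-con}

For $\delta\in\Lim(\omega_1)$, let $\mathcal K^{\rm c}_\delta$ be the family of closed subsets of $\delta$ and let $\mathcal K^{\rm t}_\delta$ be the family of tame ones.

\begin{definition}
Let $*\in\{{\rm t},{\rm c}\}$. A condition in $\mathcal Q^*$ is a triple $p=(x^p,E^p,F^p)$ such that
\begin{enumerate}
\item $x^p$ is a nonempty countable closed subset of $\omega_1$;
\item $E^p$ is a club of $\omega_1$;
\item $F^p$ is a function on $\Lim(\omega_1)$, and each $F^p(\delta)$ is a countable subset of $\mathcal K^*_\delta$.
\end{enumerate}
We let $q\leq p$ if
\begin{enumerate}
\item $x^q$ end-extends $x^p$ and $x^q\setminus x^p\subseteq E^p$;
\item $E^q\subseteq E^p$, and $F^q(\delta)\supseteq F^p(\delta)$ for all $\delta$;
\item for every limit point $\delta>\max(x^p)$ of $x^q$, the set $x^q$ measures every member of $F^p(\delta)$ at $\delta$.
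\end{enumerate}
\end{definition}

Assume $\CH$ and $\kappa^{\aleph_1}=\kappa$. Let $(\mathcal P^*_\alpha:\alpha\leq\omega_2)$ be the countable support iteration whose first iterand is $\Add(\omega_1,\kappa)$ and whose later iterands are $\mathcal Q^*$, as computed in the corresponding extension. Let $\mathcal P^*=\mathcal P^*_{\omega_2}$.

We recall the two results of Shelah that we need.

A poset $\mathcal Q$ has the \emph{$\aleph_2$-p.i.c.} if the following holds for all large enough $\theta$. Suppose $i<j<\omega_2$, and $N_i,N_j\preccurlyeq H(\theta)$ are countable and contain $\mathcal Q$, with $i\in N_i$, $j\in N_j$, $N_i\cap\omega_2\subseteq j$ and $N_i\cap i=N_j\cap j$. Suppose $h:N_i\to N_j$ is an isomorphism which fixes $N_i\cap N_j$ pointwise and sends $i$ to $j$. Then every $p\in\mathcal Q\cap N_i$ has an $(N_i,\mathcal Q)$-generic extension $q\leq h(p)$ which forces, for all $r\in\mathcal Q\cap N_i$, that $r\in\dot G$ if and only if $h(r)\in\dot G$.

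\begin{theorem}[{\cite[Ch.\ VIII, Lemma 2.4]{PIF}}]\label{pic}
$(\CH)$ A countable support iteration of length less than $\omega_2$ of proper posets with the $\aleph_2$-p.i.c.\ has the $\aleph_2$-p.i.c.
\end{theorem}

For countable transitive models $M$ and $N$, an \emph{arrow} $M\to N$ is an elementary embedding which belongs to $N$ and is such that $M$ is countable in $N$. Let $M$ be the collapse of a countable elementary submodel of a large $H(\theta)$ containing $\mathcal Q$, and let $\mathcal Q^M$ be the collapse of $\mathcal Q$. A filter $g\subseteq\mathcal Q^M$ is \emph{prebounded} for an arrow $M\to N$ if, for every arrow $N\to N'$ with $g\in N'$, the image of $g$ under the composite embedding has a lower bound in $N'$. The poset $\mathcal Q$ is \emph{completely proper} if, for every such $M$, every $p\in\mathcal Q^M$ and any two arrows out of $M$, some $M$-generic filter containing $p$ is prebounded for both arrows.

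\begin{theorem}[{\cite[Ch.\ XVIII, \S2]{PIF}; see \cite[Theorem 1.1]{Moore2}}]\label{nnr}
Consider a countable support iteration of proper posets. Suppose each iterand is completely proper, and remains proper in every proper forcing extension with the same reals. Then the iteration adds no reals.
\end{theorem}

\section{Proving Theorem \ref{uncond}}\label{sec-proof}

\subsection{Properness and $\aleph_2$-c.c.}

In the first three lemmas, $V$ is the model in which $\mathcal Q=\mathcal Q^*$ is computed, and $W$ is either $V$ or a proper extension of $V$ with the same reals. Thus $V$ and $W$ have the same countable sequences of ordinals. We fix a countable $N\preccurlyeq H(\theta)^W$ containing $\mathcal Q$, for $\theta$ large, and let $\delta=\delta_N$. An open set $O\subseteq\delta$ is \emph{$N$-stationary} if it meets every club of $\omega_1$ that belongs to $N$.

\begin{lemma}\label{step}
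Let $O\subseteq\delta$ be open and $N$-stationary, let $p\in\mathcal Q\cap N$, and let $\mathcal D\in N$ be dense in $\mathcal Q$. Then there is $q\leq p$ in $\mathcal D\cap N$ with $x^q\setminus x^p\subseteq O$.
\end{lemma}

\begin{proof}
In $N$, take a continuous $\in$-chain of length $\omega_1$ of countable elementary submodels of some large $H(\lambda)\in N$, all containing $\mathcal Q$, $p$ and $\mathcal D$. Their heights form a club in $N$. So some member $M\in N$ of the chain has $\delta_M\in O$. Choose $\eta<\delta_M$ with $(\eta,\delta_M)\subseteq O$. The condition $(x^p,E^p\setminus(\eta+1),F^p)$ is in $M$. Any extension of it in $\mathcal D\cap M$ is as required.
\end{proof}

\begin{lemma}\label{tame}
If $O\subseteq\delta$ is open and $N$-stationary and $X\subseteq\delta$ is tame, then one of the open sets $O\setminus X$ and $O\cap{\rm int}(X)$ is $N$-stationary.
\end{lemma}

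\begin{proof}
The union of these sets is $O\setminus\partial X$, so it suffices to see that this union meets each club $E\in N$. Let $\xi<\delta$ be the order type of $\partial X$. The set of limit ordinals $\gamma$ such that $E\cap(\eta,\gamma)$ has order type greater than $\xi$ for all $\eta<\gamma$ contains a club in $N$. Pick such a $\gamma$ in $O$, and $\eta<\gamma$ with $(\eta,\gamma)\subseteq O$. Then $E\cap(\eta,\gamma)$ is not contained in $\partial X$.
\end{proof}

If $g\subseteq\mathcal Q\cap N$ is an $N$-generic filter, we let $x_g=\bigcup_{r\in g}x^r$. By genericity, $x_g$ is cofinal in $\delta$.

\begin{lemma}\label{generic}
Let $p\in\mathcal Q\cap N$ and let $X_n$, for $n<\omega$, be closed subsets of $\delta$. Suppose that either $W=V$ or every $X_n$ is tame. Then there is an $N$-generic filter $g\subseteq\mathcal Q\cap N$ containing $p$ such that $x_g$ measures every $X_n$ at $\delta$.
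\end{lemma}

\begin{proof}
Let $(\mathcal D_n:n<\omega)$ list the dense subsets of $\mathcal Q$ in $N$. We build decreasing sequences of conditions $p_n\in N$ and of open $N$-stationary sets $O_n$, starting with $p_0=p$ and $O_0=\delta$. At step $n$ we first choose $O_{n+1}$ and $p_n'\leq p_n$ with $x^{p'_n}=x^{p_n}$, as follows.
\begin{itemize}
\item If $O_n\setminus X_n$ is $N$-stationary, let $O_{n+1}=O_n\setminus X_n$ and $p'_n=p_n$.
\item If it is not, and $X_n$ is tame, let $O_{n+1}=O_n\cap{\rm int}(X_n)$ and $p_n'=p_n$. This is possible by Lemma \ref{tame}.
\item In the remaining case $W=V$, and there is a club $E\in N$ with $E\cap O_n\subseteq X_n$. Let $O_{n+1}=O_n$ and $p'_n=(x^{p_n},E^{p_n}\cap E,F^{p_n})$.
\end{itemize}
Then Lemma \ref{step} gives $p_{n+1}\leq p_n'$ in $\mathcal D_n\cap N$ whose new points lie in $O_{n+1}$. Let $g$ be the filter on $\mathcal Q\cap N$ generated by the $p_n$. The set $x_g\setminus x^{p_n}$ is disjoint from $X_n$ in the first case, and contained in $X_n$ in the other two.
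\end{proof}

Suppose $g$ is $N$-generic and $x_g$ measures at $\delta$ every member of every $F^r(\delta)$, for $r\in g$. We have $\delta\in E^r$ for all $r\in g$, and $g\in V$. Hence
\begin{equation}\label{bound}
\Bigl(x_g\cup\{\delta\},\ \bigcap_{r\in g}E^r,\ \gamma\mapsto\bigcup_{r\in g}F^r(\gamma)\Bigr)
\end{equation}
is a condition, and it is a lower bound of $g$. We can apply Lemma \ref{generic} to the countable family $\bigcup\{F^r(\delta):r\in\mathcal Q\cap N\}$. This gives the following.

\begin{lemma}\label{proper}
$\mathcal Q^{\rm c}$ and $\mathcal Q^{\rm t}$ are proper. Moreover, $\mathcal Q^{\rm t}$ remains proper in every proper extension with the same reals.
\end{lemma}

\begin{lemma}\label{haspic}
$\mathcal Q^{\rm c}$, $\mathcal Q^{\rm t}$ and $\Add(\omega_1,\kappa)$ have the $\aleph_2$-p.i.c.
\end{lemma}

\begin{proof}
Let $N_i$, $N_j$, $h$ and $p$ be as in the definition, and let $\delta=\delta_{N_i}=\delta_{N_j}$. For $\mathcal Q^*$, use Lemma \ref{generic} to find an $N_i$-generic filter $g$ containing $p$ such that $x_g$ measures all members of $F^r(\delta)\cup F^{h(r)}(\delta)$, for all $r\in\mathcal Q^*\cap N_i$. The filter $h[g]$ is $N_j$-generic. Since $h$ fixes each $x^r$, we have $x_{h[g]}=x_g$. Form the triple \eqref{bound} with $r$ ranging over $g\cup h[g]$. It is a lower bound of both filters, so it forces $\dot G\cap N_i=g$ and $\dot G\cap N_j=h[g]$.

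For $\Add(\omega_1,\kappa)$, let $g$ be any $N_i$-generic filter containing $p$. The functions $\bigcup g$ and $\bigcup h[g]$ agree on their common domain, because $h$ fixes $N_i\cap N_j$. Their union is the required condition.
\end{proof}

\begin{lemma}\label{cc}
$\mathcal P^*$ is proper and $\aleph_2$-Knaster, and it forces $2^{\aleph_1}=\kappa$. For each $\alpha<\omega_2$, $\mathcal P^*_\alpha$ forces $\CH$.
\end{lemma}

\begin{proof}
Properness is preserved by countable support iterations. For $\alpha<\omega_2$, $\mathcal P^*_\alpha$ has the $\aleph_2$-p.i.c.\ by Theorem \ref{pic} and Lemma \ref{haspic}.

Let $(a_i:i<\omega_2)$ be any sequence in $H(\theta)$. Choose countable $N_i\preccurlyeq H(\theta)$ containing $\mathcal P_\alpha^*$, $i$ and $a_i$. By $\CH$ and pressing down on the ordinals of cofinality $\omega_1$, there is $I\subseteq\omega_2$ of size $\aleph_2$ such that any $i<j$ in $I$ are as in the definition of the p.i.c., with $h(a_i)=a_j$. Taking the $a_i$ to be conditions shows that $\mathcal P^*_\alpha$ is $\aleph_2$-Knaster. Taking $a_i=(p,\dot r_i)$, with the $\dot r_i$ names for reals, shows that some extension of $p$ forces two of the $\dot r_i$ to be equal. So $\mathcal P^*_\alpha$ forces $\CH$.

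Given $\aleph_2$ conditions in $\mathcal P^*$, we may assume by $\CH$ that their supports form a $\Delta$-system whose root is contained in some $\alpha<\omega_2$. Two of them are compatible whenever their restrictions to $\alpha$ are. Hence $\mathcal P^*$ is $\aleph_2$-Knaster.

Finally, $\mathcal Q^*$ has size $2^{\aleph_1}$. By the chain condition and $\kappa^{\aleph_1}=\kappa$, induction on $\alpha\leq\omega_2$ shows that $\mathcal P_\alpha^*$ has a dense subset of size at most $\kappa$ and forces $2^{\aleph_1}\leq\kappa$. The first iterand gives the reverse inequality.
\end{proof}

\subsection{New reals}

\begin{lemma}\label{reals}
$\mathcal P^{\rm t}$ adds no reals, and $\mathcal P^{\rm c}$ forces $2^{\aleph_0}\leq\aleph_2$.
\end{lemma}

\begin{proof}
Every real added by $\mathcal P^{\rm c}$ appears at some stage $\alpha<\omega_2$. So the second assertion follows from Lemma \ref{cc}.

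For the first assertion we apply Theorem \ref{nnr}. The poset $\Add(\omega_1,\kappa)$ satisfies its hypotheses: unions of countable filters are lower bounds, and the poset stays $\sigma$-closed in extensions with the same countable sequences of ordinals. By Lemma \ref{proper}, it remains to check that $\mathcal Q^{\rm t}$ is completely proper.

Let $M$, $p$ and arrows $\varepsilon_k:M\to N_k$, for $k<2$, be given, and let $\delta=\omega_1^M$. For each condition $r\in M$, the set $\varepsilon_k(F^r)(\delta)$ is a countable family of tame subsets of $\delta$, since tameness is absolute for $N_k$. Apply Lemma \ref{generic} to the model that collapses to $M$. We get an $M$-generic filter $g$ containing $p$ such that $x_g$ measures all members of all these families.

Let $N_k\to N'$ be an arrow with $g\in N'$, and let $\pi:M\to N'$ be the composite embedding. Then $\pi\in N'$. For $r\in g$ we have $\pi(x^r)=x^r$, $\delta\in\pi(E^r)$ and $\pi(F^r)(\delta)=\varepsilon_k(F^r)(\delta)$. Hence the triple \eqref{bound}, formed in $N'$ from $\pi[g]$, is a lower bound of $\pi[g]$.
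\end{proof}

\subsection{Measuring}

Together with Lemmas \ref{cc} and \ref{reals}, the next lemma proves Theorem \ref{uncond}.

\begin{lemma}
$\mathcal P^*$ forces $\Meas$ for all sequences with $C_\delta\in\mathcal K^*_\delta$ for each $\delta$.
\end{lemma}

\begin{proof}
By the chain condition, such a sequence appears at some stage $\alpha$ with $0<\alpha<\omega_2$. By density, the generic filter $H$ for the iterand at stage $\alpha$ contains a condition $p$ with $C_\delta\in F^p(\delta)$ for all $\delta$. The set $D=\bigcup_{q\in H}x^q\setminus x^p$ is a club. It measures $C_\delta$ at each of its limit points $\delta$, by the definition of the order. At all other $\delta$ it does so trivially.
\end{proof}

\section{Proving Theorem \ref{range}}\label{sec-range}

Suppose (2) holds. The poset preserves cardinals, so $\CH$ holds in $V$. Also, $\kappa^{\aleph_1}=\kappa$ holds in the extension, and hence in $V$.

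Now suppose (1) holds, so that $\kappa\geq\aleph_2$. Let $V'$ be an extension of $V$ by $\Add(\kappa^+,1)$. Then $V'$ has no new $\kappa$-sequences of ordinals, and it satisfies $\CH$ and $2^\kappa=\kappa^+$. By $\AM$ for the cardinal $\kappa^+$, there is in $V'$ a proper $\aleph_2$-Knaster poset $\mathcal P$ forcing $\Meas$, $\CH$ and $2^{\aleph_1}=\kappa^+$.

Work in $V'$. As $\kappa^{\aleph_1}=\kappa$, there is $X\preccurlyeq H(\theta)$ of size $\kappa$ which is closed under $\omega_1$-sequences and satisfies $\mathcal P\in X$ and $\kappa+1\subseteq X$. Let $\mathcal R=\mathcal P\cap X$.

\begin{lemma}\label{reflect}
In $V'$, the poset $\mathcal R$ is proper and $\aleph_2$-Knaster, and it forces $\Meas$, $\CH$ and $2^{\aleph_1}=\kappa$.
\end{lemma}

\begin{proof}
By elementarity, conditions of $\mathcal R$ are compatible in $\mathcal R$ if and only if they are compatible in $\mathcal P$. So $\mathcal R$ is $\aleph_2$-Knaster. A maximal antichain of $\mathcal R$ has size at most $\aleph_1$, hence belongs to $X$, and is then maximal in $\mathcal P$ by elementarity. Thus $\mathcal R$ is a complete suborder of $\mathcal P$. It follows that $\mathcal R$ is proper and forces $\CH$.

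The nice $\mathcal R$-names for subsets of $\omega_1\times\omega_1$ are exactly the nice $\mathcal P$-names for such sets which belong to $X$, and likewise for subsets of $\omega_1$. Here we use that these names have size at most $\aleph_1$.

Let $\dot C$ be a nice $\mathcal R$-name coding a sequence of closed sets. By elementarity, $X$ contains a nice $\mathcal P$-name $\dot D$ for a club witnessing $\Meas$ for $\dot C$. Then $\dot D$ is an $\mathcal R$-name, and being such a witness is absolute between the two extensions. So $\mathcal R$ forces $\Meas$.

Similarly, $X$ contains a $\kappa$-sequence of nice names forced to be distinct subsets of $\omega_1$, and all its terms are $\mathcal R$-names. There are at most $\kappa$ nice $\mathcal R$-names for subsets of $\omega_1$. So $\mathcal R$ forces $2^{\aleph_1}=\kappa$.
\end{proof}

Replace $\mathcal R$ by an isomorphic poset on a subset of $\kappa$. Then $\mathcal R\in V$. The models $V$ and $V'$ have the same $\omega_2$-sequences of conditions, the same set $\mathcal A$ of maximal antichains of $\mathcal R$, and the same $\kappa$-sequences of nice names for subsets of $\omega_1$. So in $V$, too, $\mathcal R$ is $\aleph_2$-Knaster and forces the three statements.

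It remains to check properness in $V$. The poset $\mathcal R$ is proper if and only if club many countable $a\subseteq\mathcal R\cup\mathcal A$ have the following property: every $p\in a\cap\mathcal R$ has an extension below which $A\cap a$ is predense for all $A\in a\cap\mathcal A$. Since $|\mathcal R\cup\mathcal A|\leq\kappa$, a function whose closure points form such a club in $V'$ already belongs to $V$. This proves Theorem \ref{range}.

\section{On the construction of Asper\'o and Mota}\label{sec-gap}

We now prove Theorem \ref{gap}. Notation and numbering follow the arXiv version of \cite{AM}.

A condition of $\mathcal P_\kappa$ is a pair $q=(F_q,\mathcal G_q)$. Here $\mathcal G_q$ is a set of edges $\{(N_0,\rho_0),(N_1,\rho_1)\}$ joining isomorphic countable submodels of $H(\kappa)$ with markers, and $\mathcal N^q_\rho$ is the set of models that carry the marker $\rho$. The function $F_q$ assigns pairs $(b^q_\alpha,d^q_\alpha)$ to finitely many successor ordinals $\alpha$. The pair $q$ must satisfy clauses (1)--(7) of \cite[Section 2]{AM}. Clause (4)(d) says that if $(\delta,a)\in d^q_\alpha$, $N\in\mathcal N^q_{\alpha+1}$ and $\delta<\delta_N$, then $a$ belongs to some model in $\mathcal N^q_{\alpha+1}$ of height $\delta_N$. The set $D_\alpha$ consists of the heights of the models that receive the marker $\alpha+1$ in the generic filter.

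Fix a large $\theta$. Call a countable $N^*\preccurlyeq H(\theta)$ \emph{suitable} if it contains $\mathcal P_\kappa$, the bookkeeping function $\Phi$ and the sequence of predicates $(\Phi_\alpha:\alpha<\kappa)$. We write $N$ for $N^*\cap H(\kappa)$. The properties referred to in Theorem \ref{gap} are the following.

\begin{enumerate}
\item[(A)] $\mathcal P_\kappa$ is proper, has the $\aleph_2$-c.c., and forces that $\CH$ holds and that each $D_\alpha$ is unbounded. See \cite[Lemmas 3.11 and 3.16, Corollary 3.13, and the proof of Lemma 3.18]{AM}.
\item[(B)] If $N^*$ is suitable and $\{(N,\rho)\}\in\mathcal G_q$ for all $\rho\in N\cap\kappa$, then $q$ is $(N^*,\mathcal P_\kappa)$-generic. This is how \cite[Corollary 3.13]{AM} is proved.
\item[(C)] Suppose $\Psi:N_0^*\to N_1^*$ is an isomorphism of suitable models which fixes the objects listed above, and $\mathcal G_q$ contains $\{(N_0,\rho_0),(N_1,\rho_1)\}$ for all $\rho_0\in N_0\cap\kappa$ and $\rho_1\in N_1\cap\kappa$. Then $q$ forces $\dot r=\Psi(\dot r)$ for every name $\dot r\in N_0$ for a subset of $\omega$. This is how \cite[Lemma 3.16]{AM} is proved.
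\end{enumerate}

The conflict between these properties and $\lnot\WCG$ comes from the following lemma.

\begin{lemma}\label{late}
Assume $\CH$ and $\lnot\WCG$, and let $(e_\xi:\xi<\omega_1)$ list the countable subsets of $\omega_1$. For every $f:\omega_1\to\omega_1$ there is a club $E$ such that $E\cap\delta\neq e_\xi$ whenever $\delta$ is a limit point of $E$ and $\xi<f(\delta)$.
\end{lemma}

\begin{proof}
For each limit $\delta$, choose a ladder $L_\delta$ having infinite intersection with each of the countably many sets $e_\xi$, for $\xi<f(\delta)$, that are cofinal subsets of $\delta$. Let $E$ be a club having finite intersection with every $L_\delta$.
\end{proof}

Suppose, towards a contradiction, that (A)--(C) hold and $\mathcal P_\kappa$ forces $\lnot\WCG$. Fix a name $\dot e$ for a list as in Lemma \ref{late}. For each successor $\alpha<\kappa$, let $f_\alpha(\delta)=\min(D_\alpha\setminus(\delta+1))$. Let $\dot E_\alpha$ be a nice name for a club given by Lemma \ref{late} for $f_\alpha$.

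By recursion on $\nu<\omega_2$, choose a successor ordinal $\alpha_\nu<\kappa$ and suitable models $N_\nu^*\in M^*_\nu$ such that
\begin{itemize}
\item $\dot e$, $\alpha_\nu$ and $\dot E_{\alpha_\nu}$ belong to $N^*_\nu$, and
\item $M_\mu\cap\kappa\subseteq\alpha_\nu$ for all $\mu<\nu$.
\end{itemize}
By $\CH$ there are two indices, which we rename $0<1$, and an isomorphism $\Psi:M_0^*\to M_1^*$ which fixes $M^*_0\cap M^*_1$ pointwise and sends $N^*_0$, $\alpha_0$ and $\dot E_{\alpha_0}$ to $N_1^*$, $\alpha_1$ and $\dot E_{\alpha_1}$. Let
\[
\delta=\delta_{N_0}=\delta_{N_1},\qquad \delta'=\delta_{M_0}=\delta_{M_1},\qquad R=M_0\cap M_1\cap\kappa,
\]
and let $\rho^*=\sup R$. We have $R\subseteq\alpha_1$, and hence $R\subseteq\alpha_0$ by applying $\Psi^{-1}$. So $\rho^*\leq\alpha_0<\alpha_1$, $\alpha_0\notin M_1$ and $\alpha_1\notin M_0$. Note also that $R$ is closed under successors.

Let $\mathcal G$ consist of the following pairs, where $i,j<2$ and each marker ranges over the ordinals of its model:
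\begin{enumerate}
\item[(i)] $\{(N_i,\rho),(N_j,\sigma)\}$;
\item[(ii)] $\{(M_0,\rho),(M_0,\sigma)\}$;
\item[(iii)] $\{(M_i,\rho),(M_j,\sigma)\}$ with $\rho,\sigma<\rho^*$.
\end{enumerate}
Let $F$ have domain $\{\alpha_0,\alpha_1\}$, with $F(\alpha_0)=(\emptyset,\emptyset)$ and $F(\alpha_1)=(\emptyset,\{(\delta,\delta')\})$.

\begin{lemma}\label{condition}
$q=(F,\mathcal G)$ is a condition in $\mathcal P_\kappa$.
\end{lemma}

\begin{proof}
Since $\Psi$ fixes the sequence $(\Phi_\alpha:\alpha<\kappa)$, all members of $\mathcal G$ are edges. Their markers are bounded in $\kappa$, and $\mathcal G$ is closed under restrictions.

If $M_0$ and $M_1$ carry the same marker, then it lies in $R$, so the edge joining them at this marker is of type (iii). Thus $\mathcal G$ is sticky. No edge of $\mathcal G$ is an element of $N_0$ or $N_1$. Since $\alpha_{1-i}\notin M_i$, the edges of $\mathcal G$ that are elements of $M_i$ involve only $N_i$. Their copies are of type (i), so $\mathcal G$ is closed under copying.

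Next consider $\mathcal N^q_\rho$, for $\rho$ zero or a successor. If $\rho\in R$, then it is $\{M_0,M_1\}$ or $\{M_0,M_1,N_0,N_1\}$, and $\Psi$ respects $\Phi_\rho$. Otherwise it is a subset of $\{M_i,N_i\}$ for one $i$. In each case it is a $\Phi_\rho$-symmetric system. This proves clause (1), and clause (2) is clear.

Clauses (4)(a), (4)(b), (5) and (7) are vacuous, because every $b^q_\alpha$ is empty. Clauses (4)(c) and (4)(d) concern only $\alpha_1$. They hold because $\mathcal N^q_{\alpha_1+1}=\{N_1\}$, $\delta_{N_1}=\delta$ and $(\delta,\delta')\notin N_1$.

Clause (6) applies only to $\alpha_0$ and $\alpha_1$ along edges of type (i), and to $\alpha_0$ along edges of type (ii). In each case the image ordinal is in $\dom(F)$, and the sets to be matched are empty.

The same verification applies to every restriction of $q$, so clause (3) follows by induction.
\end{proof}

Let $G$ be a generic filter containing $q$, and write $e$ and $E_\alpha$ for the interpretations of the names. Let $\xi$ be least such that $e_\xi=E_{\alpha_0}\cap\delta$.
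\begin{enumerate}
\item By (B) for $M_0^*$, we have $M^*_0[G]\cap\omega_1=\delta'$. Since $\xi\in M_0^*[G]$, it follows that $\xi<\delta'$.
\item By (B) for $N^*_1$, the ordinal $\delta$ is a limit point of $E_{\alpha_1}$.
\item For each $\eta<\delta$, apply (C) to a nice name in $N_0$ for the set which is $\omega$ if $\eta\in\dot E_{\alpha_0}$ and is empty otherwise. This gives $E_{\alpha_1}\cap\delta=E_{\alpha_0}\cap\delta=e_\xi$.
\item Since $(\delta,\delta')\in d^q_{\alpha_1}$, clause (4)(d) gives $f_{\alpha_1}(\delta)>\delta'$.
\end{enumerate}
Thus $\delta$ is a limit point of $E_{\alpha_1}$, and $E_{\alpha_1}\cap\delta=e_\xi$ with $\xi<f_{\alpha_1}(\delta)$. This contradicts the choice of $\dot E_{\alpha_1}$, and proves Theorem \ref{gap}.

The argument shows what a repaired construction has to provide. If a condition identifies the generic objects of two isomorphic models below $\delta$, it cannot leave the later model free to delay the next point of its club above $\delta$.

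\begin{thebibliography}{9}

\bibitem{ALM} D. Asper\'o, P. Larson and J. T. Moore, \emph{Forcing axioms and the continuum hypothesis}, Acta Math. 210 (2013), 1--29.

\bibitem{AM} D. Asper\'o and M. A. Mota, \emph{Few new reals}, J. Math. Log. 24 (2024), no.~2, 2350009; arXiv:1712.07724.

\bibitem{EMM} T. Eisworth, D. Milovich and J. T. Moore, \emph{Iterated forcing and the continuum hypothesis}, in Appalachian Set Theory 2006--2012, London Math. Soc. Lecture Note Ser. 406, Cambridge University Press, 2013, 207--244.

\bibitem{GS} M. Golshani and S. Shelah, \emph{The measuring principle and the continuum hypothesis}, arXiv:2207.08048.

\bibitem{MRP} J. T. Moore, \emph{Set mapping reflection}, J. Math. Log. 5 (2005), 87--97.

\bibitem{Moore2} J. T. Moore, \emph{Forcing axioms and the continuum hypothesis, part II: transcending $\omega_1$-sequences of real numbers}, Acta Math. 210 (2013), 173--183; arXiv:1110.5037.

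\bibitem{PIF} S. Shelah, \emph{Proper and improper forcing}, second edition, Springer, 1998.

\end{thebibliography}

\end{document}
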